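# Short adjacency labels for small classes by greedy partition refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Duron, Sylvester and Zamaraev proved that every hereditary small graph class has adjacency labels of $O(\log^3 n)$ bits. We give a short proof from first principles. The encoder refines a partition by any vertex whose neighbourhood takes too many bits to describe relative to that partition. The analysis consists of a telescoping product of binomial coefficients and one direct count. It uses no VC dimension, packing lemma, multiplicative weights or randomness. A weighted version gives a self-contained proof of the best known bound, $O(\log^2 n)$.

## 1. Introduction

A class of graphs, closed under isomorphism, is *hereditary* if it is closed under taking induced subgraphs. It is *small* if there is a constant $c$ such that, for every $k$, it contains at most $k!\,c^k$ graphs with vertex set $[k]=\{1,\dots,k\}$.

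A *$b(n)$-bit adjacency labeling scheme* assigns a string of $b(n)$ bits to each vertex of each $n$-vertex graph in the class. A decoder, which does not depend on the graph, must decide from two labels whether the two vertices are adjacent.

Our main purpose is to give a simple proof of the following theorem.

**Theorem 1** (Bonnet, Duron, Sylvester and Zamaraev [3, Theorem 1.3]). *Every hereditary small class admits an $O(\log^3 n)$-bit adjacency labeling scheme.*

The method also proves its recent strengthening.

**Theorem 2** (Sylvester, Zamaraev and Zhukovskii [10]). *Every hereditary small class admits an $O(\log^2 n)$-bit adjacency labeling scheme.*

Before [3], the best bound was $n^{1-\varepsilon}$, due to Alon [2]. The conjectured bound is $O(\log n)$. It is known for monotone small classes [4] and, by a separate argument in [3], for weakly sparse ones. We do not treat these special cases.

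### Previous proofs

The *traces* on a vertex set $W$ are the sets $N(v)\cap W$. The proof of Theorem 1 in [3] first shows, by counting, that a set of $t$ vertices has $O(t\log t)$ traces. Most of the work lies in turning this into labels, through the following steps:

1. a bound on the density of unit-distance graphs in terms of VC dimension;
2. Haussler's packing lemma [9], proved by a probabilistic double count;
3. the short edge lemma, obtained by duality;
4. Welzl's reweighting construction of a spanning tree with low crossing number [11];
5. conversion of the tree into a vertex order in which each neighbourhood is a union of few intervals.

The proof of Theorem 2 in [10] keeps these steps and improves the number of traces to $O(t)$. The improvement uses the packing lemma again, bounded-degree spanning trees, and a two-case construction of subgraphs with few automorphisms.

There are recent constructions of low-crossing orders that avoid the packing lemma, but they give weaker bounds. The simple sampling construction of Dreier and Kuske [8] has crossing number $O(D^2\log^2 n)$ when every $t$-set has at most $Dt$ traces. With the elementary bound $D=O(\log n)$, this gives $O(\log^5 n)$-bit labels. It reaches Theorem 1 when combined with the linear bound of [10]. Csikós and Mustafa [7] combine random partition refinement with multiplicative weights, at the cost of extra logarithmic factors.

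### What is new

The statements of Theorems 1 and 2 are known; the contribution is their proofs. We replace all five steps above by Lemmas 3 and 5, each proved in a few lines. For Theorem 2 we also avoid the linear trace bound. No external theorem is used.

The idea is to count bits instead of crossings. The number of bits needed to describe how a vertex splits a partition also measures the progress made by refining the partition with that vertex. On a set $R$, the total possible progress is $O(|R|\log n)$. After a few greedy refinements, therefore, *every* vertex has a short description.

Several ingredients are borrowed.

- Lemma 4 is the counting argument of [3], which we reprove.
- Describing a subset by its rank is enumerative coding [6], used for adjacency labels in [1].
- Decoding along a hierarchy of partitions appears in the schemes for twin-width [5] and variants of merge-width [12].
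- Charging refinements to a potential is a standard device, and a different potential is used in [7].
- Lemma 6 counts all labelings and then bounds the overcount. This strategy is used in [4, 10].

## 2. Proof of Theorem 1

Fix a hereditary small class, and take its constant $c$ to be an integer at least $2$. Let $G$ be a graph in the class with vertex set $V=[n]$, where $n\ge2$. Write $a(u,v)=1$ if $uv$ is an edge and $a(u,v)=0$ otherwise, including when $u=v$. Logarithms are binary. Put
$$L=\lfloor\log(cn)\rfloor+1 .$$
Then $2^L>cn$ and $\log n\le L-1$, and every element of $[n]$ fits in $L$ bits.

Labels will be lists of binary fields, and we count only the bits in the fields. Adding separators and padding the labels to a common length costs a constant factor.

### Addresses and records

Let $P$ be a partition of a nonempty set $R\subseteq V$. We call its parts *cells*, and we list each cell in increasing order. The *address* of a vertex $v$ in a cell $C$ consists of $\min C$ and the position of $v$ in $C$. It has $2L$ bits.

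A vertex $u\in V$ *splits* $C$ if $a(u,\cdot)$ is not constant on $C$. The *record* $\operatorname{rec}_P(u)$ has one entry for each cell $C$ that $u$ splits. The entry contains

- the three numbers $\min C$, $s=|C|$ and $k=|N(u)\cap C|$;
- the set of positions of $N(u)\cap C$ in $C$, written as its lexicographic rank among the $k$-subsets of $[s]$.

An entry thus has at most $3L+1+\log\binom sk$ bits. We write $|\operatorname{rec}_P(u)|$ for the number of bits in the record. Looking up a cell in a record gives the decoding rule.

> **(D)** From $\operatorname{rec}_P(u)$ and the address of $v\in R$, one either reads off $a(u,v)$ or learns that $a(u,\cdot)$ is constant on the cell of $v$.

To *refine by $u$* is to replace each cell $C$ split by $u$ with the two cells $C\cap N(u)$ and $C\setminus N(u)$. A *run* on $R$ starts from $P_0=\{R\}$ and refines successively by distinct *pivots* $u_1,\dots,u_t\in V$, producing $P_1,\dots,P_t$.

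Two vertices of $R$ share a cell of $P_i$ exactly when they have the same trace on $\{u_1,\dots,u_i\}$. In particular, once a pivot has been used, its record stays empty.

### Three lemmas

**Lemma 3.** *Every run on $R$ satisfies $\sum_{i=1}^t|\operatorname{rec}_{P_{i-1}}(u_i)|\le 4L|R|$.*

*Proof.* Each entry of these records corresponds to splitting a cell of some size $s$ into cells of sizes $k$ and $s-k$. This adds one cell and divides $\prod_C|C|!$ by $\binom sk$. Hence there are fewer than $|R|$ entries in all, and the product of their binomial coefficients is at most $|R|!$. Their total length is at most
$$(3L+1)|R|+\log(|R|!)\le(3L+1+\log n)|R|\le4L|R|.\qquad\square$$

**Lemma 4.** *A set $W\subseteq V$ of size $t\ge1$ has fewer than $4cLt$ traces.*

*Proof.* Put $m=Lt$, and suppose that $B$ is a set of $4cm$ vertices with distinct traces on $W$. There are at least $(4cm-t-m)^m\ge(2cm)^m$ sequences of $m$ distinct vertices of $B\setminus W$.

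Appending such a sequence to a fixed ordering of $W$ numbers an induced subgraph of $G$ by $[t+m]$. The resulting graph belongs to the class. It also determines the sequence, because the traces are distinct. Since $t+m\le|B|\le n$, we obtain
$$(2cm)^m\le(t+m)!\,c^{t+m}\le m^m n^t c^{t+m}.$$
Thus $2^{Lt}\le(cn)^t$, contradicting $2^L>cn$. $\square$

**Lemma 5.** *Every $R\subseteq V$ with $|R|\ge2$ has a partition $P$ into at most $|R|/2$ cells such that $|\operatorname{rec}_P(u)|\le32cL^2$ for all $u\in V$.*

*Proof.* Start from $\{R\}$. While some vertex has a record longer than $32cL^2$, refine by that vertex. By Lemma 3, this stops after $t\le|R|/(8cL)$ steps. If $t=0$, there is one cell. Otherwise, by Lemma 4, there are fewer than $4cLt\le|R|/2$ cells. $\square$

### The scheme

Put $R_0=V$. While $|R_i|\ge2$, let $Q_i$ be the partition of $R_i$ given by Lemma 5, and form $R_{i+1}$ by choosing one representative from each cell. After $h\le\log n$ rounds, $R_h$ consists of a single vertex $r$.

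For $v\in V$, put $v_0=v$ and let $v_{i+1}$ be the representative of the cell of $v_i$ in $Q_i$. Thus $v_h=r$.

**Label of $v$.** For each $i<h$, store the address of $v_i$ in $Q_i$ and the record $\operatorname{rec}_{Q_i}(v)$. Also store the bit $a(v,r)$. The length is at most
$$h(2L+32cL^2)+1=O(\log^3n).$$

**Decoder.** Given the labels of $u$ and $v$, go through $i=0,\dots,h-1$, applying (D) to $\operatorname{rec}_{Q_i}(u)$ and the address of $v_i$. If this yields $a(u,v_i)$, output it and stop. Otherwise $a(u,v_i)=a(u,v_{i+1})$, and we continue. If no round gives an answer, output the stored bit $a(u,r)$.

On reaching round $i$ we have $a(u,v)=a(u,v_i)$, so the output is correct. This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

Lemma 4 loses a factor $L$ because it fixes the numbering of $W$, in effect paying $\log n$ bits to identify each pivot. However, a pivot only needs to be identified *within its current cell*. We introduce weights so that these smaller costs telescope along $v_0,v_1,\dots$.

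Let $w$ assign positive integer weights to the vertices of $R$, and write $w(S)=\sum_{v\in S}w(v)$. If $v$ lies in the cell $C$ of a partition $P$ of $R$, its *price* is
$$p_P(v)=\log\frac{2w(C)}{w(v)}\ge1 .$$
Put $K=17c^2$ and $A=16K$.

**Lemma 6.** *Consider a run on $R$ with pivot set $W=\{u_1,\dots,u_t\}\subseteq R$. Let $m$ be a positive integer such that*
$$w(W)\le m\qquad\text{and}\qquad\sum_{i=1}^t p_{P_{i-1}}(u_i)\le m .$$
*Then $P_t$ has at most $Km$ cells.*

*Proof.* Note that $t\le m$. Form $B$ by choosing one vertex from each cell of $P_t$ that is disjoint from $W$. It suffices to show that $|B|\le16c^2m$, so we may assume $|B|\ge m$.

Consider the $(t+m)!\binom{|B|}m$ sequences $x=(x_1,\dots,x_{t+m})$ that list, in any order, all of $W$ and $m$ distinct vertices of $B$. To each one associate a pair $(H,z)$:

- $H$ is the graph on $[t+m]$ in which $j$ and $j'$ are adjacent exactly when $x_j$ and $x_{j'}$ are adjacent in $G$;
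- $z_j=w(x_j)$ if $x_j\in W$, and $z_j=0$ otherwise.

The graph $H$ belongs to the class, so it has at most $(t+m)!\,c^{2m}$ possible values. The entries of $z$ are nonnegative integers with sum at most $m$, so $z$ has at most $\binom{t+2m}m\le8^m$ possible values.

We claim that each pair $(H,z)$ arises from at most $2^m$ sequences. Choose the positions of $u_1,\dots,u_t$ in turn. Suppose that the positions of $u_1,\dots,u_{i-1}$ have been chosen, consistently with some sequence $x$ that gives $(H,z)$. The position $j$ of $u_i$ must satisfy two conditions:

- $z_j=w(u_i)$;
- the adjacencies in $H$ from $j$ to the chosen positions match those from $u_i$ to $u_1,\dots,u_{i-1}$.

Let $C_i$ be the cell of $u_i$ in $P_{i-1}$. For every $j$ satisfying both conditions, $x_j$ is a vertex of $C_i$ of weight $w(u_i)$. So there are at most $w(C_i)/w(u_i)$ choices for $j$. By the bound on the prices, the product of these numbers is at most $2^m$. Once $W$ has been placed, $H$ gives the trace on $W$ of each remaining term, and this identifies the term in $B$. The claim follows.

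Cancelling $(t+m)!$, we obtain
$$\left(\frac{|B|}m\right)^m\le\binom{|B|}m\le c^{2m}\,8^m\,2^m=(16c^2)^m.\qquad\square$$

For $m>0$, call a nonempty weighted set $(R,w)$ *$m$-bounded* if
$$|R|\le2Km\qquad\text{and}\qquad w(R)\le|R|+m/2 .$$

**Lemma 7.** *Let $m$ be a positive integer and let $(R,w)$ be $m$-bounded. Then $R$ has a partition $P$ into at most $Km$ cells such that*
$$|\operatorname{rec}_P(u)|\le AL\,p_P(u)\qquad\text{for all }u\in R.$$
*If $m=1$, we may take $P=\{R\}$.*

*Proof.* Start from $\{R\}$. While some $u\in R$ violates the inequality, refine by $u$. A used pivot has an empty record, so the process stops. Let $W$ be the set of pivots.

By Lemma 3, the prices of the pivots, at the times they were used, sum to at most $4|R|/A\le m/2$. Hence $|W|\le m/2$, and in particular $W$ is empty if $m=1$. Since all weights are at least $1$,
$$w(W)\le|W|+\bigl(w(R)-|R|\bigr)\le m .$$
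Lemma 6 now bounds the number of cells. $\square$

### The scheme

Put $h=\lceil\log n\rceil$, $R_0=V$ and $w_0\equiv1$. Then $(R_0,w_0)$ is $2^h$-bounded.

For $i=0,\dots,h$, apply Lemma 7 to $(R_i,w_i)$ with $m=2^{h-i}$, obtaining a partition $Q_i$. Represent each cell $C$ by one of its heaviest vertices, and give that vertex the new weight $\lceil w_i(C)/A\rceil$. The representatives with these weights form $(R_{i+1},w_{i+1})$.

This weighted set is $(m/2)$-bounded, as the next round requires. Indeed, $|R_{i+1}|\le Km$, and
$$w_{i+1}(R_{i+1})-|R_{i+1}|\le\frac{w_i(R_i)}A\le\frac{4Km}{16K}=\frac m4 .$$
The last round has $m=1$. Therefore $R_{h+1}$ is a single vertex, whose weight is at most $5/4$ and hence equals $1$.

As before, put $v_0=v$ and let $v_{i+1}$ represent the cell of $v_i$ in $Q_i$. The choice of representatives and new weights gives
$$p_{Q_i}(v_{i+1})\le p_{Q_i}(v_i)\le\log(2A)+\log w_{i+1}(v_{i+1})-\log w_i(v_i).$$
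The first and last weights are both $1$, so the sum telescopes:
$$\sum_{i=0}^h\bigl(p_{Q_i}(v_i)+p_{Q_i}(v_{i+1})\bigr)\le2(h+1)\log(2A).\tag{1}$$

**Label of $v$.** For each $i\le h$, store the address of $v_i$ in $Q_i$ and the two records $\operatorname{rec}_{Q_i}(v_i)$ and $\operatorname{rec}_{Q_i}(v_{i+1})$. By Lemma 7 and (1), the length is at most
$$2(h+1)L\bigl(1+A\log(2A)\bigr)=O(\log^2n).$$

**Decoder.** Given the labels of $x$ and $y$, consider the sequence of bits
$$a(x_0,y_0),\ a(x_0,y_1),\ a(x_1,y_1),\ a(x_1,y_2),\ \dots,\ a(x_{h+1},y_{h+1}).$$
The first is $a(x,y)$. The last is $0$, because $x_{h+1}=y_{h+1}$. For each earlier term, (D) either gives its value or shows that it equals the next term:

- for $a(x_i,y_i)$, use $\operatorname{rec}_{Q_i}(x_i)$ and the address of $y_i$;
- for $a(x_i,y_{i+1})$, use $\operatorname{rec}_{Q_i}(y_{i+1})$ and the address of $x_i$.

The decoder outputs the first value it obtains, or $0$ if it obtains none. This proves Theorem 2. $\blacksquare$
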